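# Gaussian tails for Studentized U-statistics with arbitrary kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a third moment, the tail of Student's statistic is asymptotic to the normal tail for $x=o(n^{1/6})$. We determine what happens for U-statistics. For the usual jackknife Studentization we find, up to constants, the worst-case normal approximation error at every $x$. With $p\ge3$ moments, the normal zone ends at $\sqrt{2(p-1)\log n}$, and the published nonuniform Berry–Esseen bound is false for every degree $m\ge2$. We also show that a small explicit addition to the jackknife variance restores the full Cramér theorem for every kernel with finite variance whose first projection has a third moment. If the kernel has a third moment, the constants do not depend on the degree.

## 1. Results

Let $X_1,\dots,X_n$ be i.i.d. and let $h$ be a symmetric kernel of degree $m\ge2$, with $n>2m$. Put $g(u)=\mathbb Eh(u,X_2,\dots,X_m)$. We assume nondegeneracy and normalize so that $\mathbb Eh=0$ and $\mathbb Eg^2=1$.

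Write $\operatorname{avg}$ for a uniform average and $I$ for an $m$-subset of $[n]=\{1,\dots,n\}$. Define
$$U_n=\operatorname{avg}_I h(X_I),\quad q_i=\operatorname{avg}_{I\ni i}h(X_I),\quad \hat\sigma^2=\frac{n-1}{(n-m)^2}\sum_i(q_i-U_n)^2,\quad T_n=\frac{\sqrt n\,U_n}{m\hat\sigma}.$$
We set $0/0=0$, and $a/0=\pm\infty$ according to the sign of $a\neq0$. Let $\bar\Phi=1-\Phi$ be the normal tail and let $\rho=\mathbb E|g|^3$.

### Previous results

For Student's statistic, Jing, Shao and Wang [JSW] proved that the relative error in the tail is $O((1+x)^3\rho/\sqrt n)$.

Lai, Shao and Wang [LSW] (for $m=2$) and Shao and Zhou [SZ] obtained the zone $o(n^{1/6})$ for $T_n$ under the pointwise condition
$$h(x_1,\dots,x_m)^2\le c_0\Big(\tau+\sum_i g(x_i)^2\Big).\tag{1}$$
Shao and Zhou asked whether (1) can be weakened, and suspected that it cannot be removed. It is still assumed in the recent work [WYZG].

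Under moment conditions alone, Leung, Shao and Zhang [LSZ] bounded the Kolmogorov error by
$$C\{\rho+m(\|h\|_2^2+\|g\|_3\|h\|_3)\}/\sqrt n.$$
For $m=2$, the optimal moment conditions for the uniform rate were found in [JLWZ]. Leung and Shao [LS] stated the nonuniform bound
$$|P(T_n\le x)-\Phi(x)|\le \frac{C(m)\,\mathbb E|h|^3}{(1+|x|^3)\sqrt n}+\exp\Big(-\frac{c(m)\,n}{(\mathbb E|h|^3)^2}\Big).\tag{2}$$
They asked whether the decay in $x$ can be made Gaussian, and how the constants depend on $m$.

### New results

Define
$$\hat w^2=\operatorname{avg}_I\,(h(X_I)-U_n)^2-\frac{m(n-m)}n\hat\sigma^2,\qquad T_n^\Lambda=\frac{\sqrt n\,U_n}{m\sqrt{\hat\sigma^2+\Lambda\hat w^2/(n-1)}}.$$
We shall see that $\hat w^2\ge0$ is the mean squared residual of the best additive fit to the kernel values. For additive kernels $\hat w=0$, and $T_n^\Lambda$ is Student's statistic. Put
$$\omega=\min\{\|h\|_3,\;5^m\|h\|_2\},\qquad \varepsilon=(\rho+\omega)/\sqrt n .$$
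Since $\omega^2\ge\mathbb Eh^2\ge m$, we always have $m/n\le\varepsilon^2$.

**Theorem 1 (Cramér theorem for all kernels).** There are absolute constants $c,C>0$ such that, if $x\ge0$, $(1+x)^3\varepsilon\le c$ and $(1+x)^2\le\Lambda\le\varepsilon^{-3/4}$, then
$$\left|\frac{P(T_n^\Lambda>x)}{\bar\Phi(x)}-1\right|\le C(1+x)^3\varepsilon .$$

The choice $\Lambda=(n/m)^{1/3}$ requires no knowledge of the distribution and has two consequences.

* For any fixed kernel with $\mathbb E|g|^3<\infty$ and $\mathbb Eh^2<\infty$, the relative error is $O((1+x)^3/\sqrt n)$ throughout $x=o(n^{1/6})$. This is the same as for Student's statistic.
* If $\rho+\|h\|_3=O(\sqrt m)$, the degree may be any $m=o(n)$, and the ratio tends to 1 for $x=o((n/m)^{1/6})$.

The next theorem shows that some modification of $T_n$ is necessary. For $p\ge3$ put
$$A_n(x)=\frac{(1+x)^2e^{-x^2/2}}{\sqrt n},\qquad B_n(x)=\frac1{n^{p-1}}\Big(\frac1{1+x}+\frac1{\sqrt n}\Big).$$

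**Theorem 2 (sharp nonuniform Berry–Esseen bound).** Fix $m\ge2$, $p\ge3$ and $K$. Let $e_n(x)$ be the supremum of $|P(T_n>x)-\bar\Phi(x)|$ over all laws and normalized kernels with $\|h\|_p\le K$. Then
$$e_n(x)\le C\{A_n(x)+B_n(x)\}\qquad(n>2m,\ x\ge0).$$
If $K\ge K_0(m,p)$ and $n\ge n_0(m,p)$, then also
$$e_n(x)\ge c\{A_n(x)+B_n(x)\}\qquad(x\ge0).$$
Here $c,C>0$ depend only on $m,p,K$.

Left tails follow on replacing $h$ by $-h$. Dividing by $\bar\Phi(x)$ shows that $P(T_n>x)/\bar\Phi(x)\to1$, uniformly over the class and over $0\le x\le x_n$, **if and only if**
$$x_n^2-2(p-1)\log n\to-\infty .$$

Taking $p=3$ and $x\to\infty$ shows that **(2) is false** for every $m\ge2$. The proof in [LS] writes $\hat\sigma^2$ as a U-statistic of degree $2m$ and checks that its kernel is nonnegative when $n=2m$. That kernel depends on $n$, so the check does not cover larger $n$. Their theorem for Student's statistic is unaffected.

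Section 6 also gives one fixed polynomial kernel and one fixed law, with all moments finite, for which the normal approximation fails at $x=C\log n$. This confirms the suspicion of Shao and Zhou.

Finally, Theorem 1 removes the factor $m$ from the bound of [LSZ].

**Corollary 3.** With an absolute constant,
$$\sup_x|P(T_n\le x)-\Phi(x)|\le C\varepsilon\le C(\rho+\|h\|_3)/\sqrt n.$$

### Method

Under low moments, the nonlinear remainder is large with polynomial probability, which swamps $\bar\Phi(x)$. We therefore bound its second moment *on the tail event itself*.

The added variance term ensures that deleting one observation lowers the squared self-normalized statistic by at most a constant. Subsampling converts this into the required bound, in terms of a slightly larger tail event. An induction on the level completes the argument.

The exponential tilting comes from [JSW, SZ]. The deletion property and Lemma 7 are in the spirit of hypercontractivity for global functions [KLLM, KLM], although we use no result from that theory.

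## 2. Quoted tools

Put $\xi_i=g(X_i)/\sqrt n$, $W=\sum\xi_i$ and $V^2=\sum\xi_i^2$. Write $U_n(f)$ for the U-statistic with kernel $f$.

We use the Berry–Esseen theorem for sums, and its version for $\sqrt nU_n/m$ with error $C(m)\mathbb E|h|^3/\sqrt n$ [CS]. We also use the von Bahr–Esseen inequality $\mathbb E|\sum Y_i|^{3/2}\le2\sum\mathbb E|Y_i|^{3/2}$ for independent centered $Y_i$, and the following facts.

**(F1)** If $y\ge0$, $z=\max(1,y)$ and $z^3\varepsilon\le1$, then with absolute constants
$$P(W>yV)=\bar\Phi(y)\{1+O(z^3\varepsilon)\},$$
$$P\Big(W/V\ge y-\tfrac1{2z},\ |V^2-1|>\tfrac1{2z}\Big)\le Cz^3\varepsilon\,\bar\Phi(y).$$
These are [JSW, Theorem 2.3] and [SZ, Proposition 5.2]. For $y<1$, the second follows from von Bahr–Esseen.

**(F2)** Let $f$ have degree $l$ and let $s>0$. If $0\le f\le1$, then [H63]
$$P(U_n(f)\ge\mathbb Ef+s)\le e^{-2\lfloor n/l\rfloor s^2}.$$
If $f\ge0$, then
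$$P(U_n(f)\le\mathbb Ef-s)\le\exp\{-\lfloor n/l\rfloor s^3/(3(\mathbb Ef^{3/2})^2)\}.$$
This is [LS, Lemma 4.3], which is unaffected by the error above. In particular, $P(V<1/2)\le e^{-c/\varepsilon^2}$.

**(F3)** Let $f$ be centered and of degree $l\le k$. Then $\mathbb EU_k(f)^2\le(l/k)\mathbb Ef^2$. If $f$ is orthogonal to all additive functions, then $\mathbb EU_k(f)^2\le(l/k)^2\mathbb Ef^2$.

This holds for i.i.d. sampling [H48] and for sampling without replacement (see [BG]). In a population of size $N$, averaging from $l$-sets to $(l+1)$-sets multiplies the mean square of the $j$th orthogonal Hoeffding component by
$$\frac{(l+1-j)(N-l-j)}{(l+1)(N-l)}\le\frac{l+1-j}{l+1},$$
and these factors telescope.

**(F4)** If $f$ has degree $l$, $\mathbb E[f\mid X_1]=0$ and $q\ge1$, then [KB, Theorems 2.1.3–2.1.4]
$$\mathbb E|U_n(f)|^q\le C(l,q)(n^{-q}+n^{2-2q})\,\mathbb E|f|^q.$$

**(F5)** For i.i.d. $Y_i$, $\lambda>0$ and $r\ge1$, the Chernoff and Fuk–Nagaev bounds [FN] give
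$$P\Big(\sum Y_i>\lambda,\ \max Y_i\le\lambda/r\Big)\le\begin{cases}(en\,\mathbb EY_1/\lambda)^r&\text{if }Y_1\ge0,\\ (ern\,\mathbb EY_1^2/\lambda^2)^r&\text{if }\mathbb EY_1=0.\end{cases}$$

In Sections 3 and 4 all constants are absolute, and $|\cdot|$ denotes the Euclidean norm of a vector.

## 3. Pseudo-values

For $S\subset[n]$ of size $k>m$, let $a^S\in\mathbb R^S$ minimize
$$\operatorname{avg}_{I\subset S}\Big(h(X_I)-\sum_{i\in I}a_i\Big)^2,$$
and let $w_S^2$ be the minimum. We call $a^S$ the *fit* of $h$ on $S$. It is unique because, for $\gamma\in\mathbb R^S$ with mean $\bar\gamma$,
$$\operatorname{avg}_{I\subset S}\Big(\sum_{i\in I}\gamma_i\Big)^2=m^2\bar\gamma^2+\frac{m(k-m)}{k(k-1)}\sum_{i\in S}(\gamma_i-\bar\gamma)^2.\tag{3}$$

Write $a=a^{[n]}$ and $r(I)=h(X_I)-\sum_{i\in I}a_i$. The normal equations say that $\sum_{I\ni i}r(I)=0$ for every $i$. Hence $r$ also sums to zero over all $I$, and over all $I\not\ni i$.

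Let $U^{(-i)}$ and $\bar a_{-i}$ denote the U-statistic and the mean of $a$ with index $i$ omitted. Then
$$U_n=m\bar a,\qquad U^{(-i)}=m\bar a_{-i},\qquad q_i=a_i+(m-1)\bar a_{-i}.\tag{4}$$
Together with (3), this gives
$$\hat\sigma^2=\frac1{n-1}\sum_i(a_i-\bar a)^2,\qquad \hat w^2=w_{[n]}^2\le U_n(h^2).\tag{5}$$
Thus $T_n$ is Student's statistic for the $a_i$, which are the jackknife pseudo-values divided by $m$.

By (4), $a_i=q_i-\frac{m-1}mU^{(-i)}$, and the same formula holds within each $S$. This gives the *averaging property*: for $m<l\le|S|$, the value $a_i^S$ is the average of $a_i^{S'}$ over the $l$-sets $S'$ with $i\in S'\subset S$.

Define
$$R_n=\frac{\sum_i a_i}{(|a|^2+\Lambda\hat w^2)^{1/2}}.$$
For $x\ge0$ and $\Lambda\ge0$, squaring and using (5) gives
$$\{T_n^\Lambda>x\}=\{R_n>y\},\qquad y=x\sqrt{n/(n-1+x^2)}.\tag{6}$$
Let $R_N$ be the same statistic computed from $X_1,\dots,X_N$, with the same $\Lambda$.

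**Lemma 4 (deletion).** For $\Lambda>0$ and every sample,
$$(R_n)_+^2\le1+\kappa\,(R_{n-1})_+^2,\qquad\kappa=\frac{1+2/\Lambda}{1-m/n}.$$

*Proof.* Let $\gamma$ be the fit of $r$ on $[n-1]$, so that $a_i^{[n-1]}=a_i+\gamma_i$. Let $\delta$ be the fit of $J\mapsto r(J\cup\{n\})$ on the $(m-1)$-subsets of $[n-1]$. Both fitted functions have mean zero, so $\sum\gamma_i=\sum\delta_i=0$. For $i<n$, the normal equations give
$$0=\sum_{I\ni i}r(I)=\binom{n-3}{m-1}\gamma_i+\binom{n-3}{m-2}\delta_i .$$

Write $w'=w_{[n-1]}$. Apply Pythagoras separately to the sets avoiding $n$ and the sets containing $n$:
$$\begin{aligned}\binom nm\hat w^2&\ge\binom{n-1}m w'^2+\binom{n-3}{m-1}|\gamma|^2+\binom{n-3}{m-2}|\delta|^2\\&=\binom{n-1}m\Big(w'^2+\frac{m(n-1-m)}{(m-1)(n-1)}|\gamma|^2\Big).\end{aligned}$$
Since $n>2m$, we get $w'^2+|\gamma|^2/2\le\hat w^2/(1-m/n)$.

The inequality $(a_i+\gamma_i)^2\le(1+2/\Lambda)(a_i^2+\Lambda\gamma_i^2/2)$ now yields
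$$|a^{[n-1]}|^2+\Lambda w'^2\le\kappa\Big(\sum_{i<n}a_i^2+\Lambda\hat w^2\Big).$$
Finally,
$$\sum_{i\le n}a_i=a_n+\sum_{i<n}a_i^{[n-1]}\le|a_n|+\sqrt\kappa\,(R_{n-1})_+\Big(\sum_{i<n}a_i^2+\Lambda\hat w^2\Big)^{1/2},$$
and Cauchy–Schwarz finishes the proof. ∎

The ratio $W/V$ satisfies the same inequality with $\kappa=1$. For real $u$, let $F_N(u)$ be the event that $(R_N)_+^2>u$ or $(W/V)_+^2>u$, both computed from the first $N$ observations. Then
$$F_N(u)\subset F_{N-1}(u-4)\qquad\text{if }N>2m\text{ and }u\le\min(\Lambda,N/m).\tag{7}$$
This is trivial for $u<4$. Otherwise it follows from Lemma 4 and $(u-1)(1-m/N-2/\Lambda)\ge u-4$.

Next put $b_i^S=a_i^S-g(X_i)$, $b=b^{[n]}$, and
$$\Psi_S=|b^S|^2+\Big(\sum_{i\in S}b_i^S\Big)^2.$$
Note that $\Psi_S$ depends only on $X_S$. Call a family $\mathcal G$ of $k$-subsets of $[n]$ *large* if, for every $i$, it contains at least half of the $k$-subsets containing $i$.

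**Lemma 5 (subsampling).** Let $2m\le k\le n$ and $t=n/k$.

(a) If $|S|=k$, then $\mathbb E\Psi_S\le5\,\mathbb Eh^2$.

(b) For every sample and every large family $\mathcal G$, which may depend on the sample,
$$\frac{|b|^2}t+\frac{(\sum_ib_i)^2}{t^2}\le C(\hat w^2+Z),\qquad Z=\operatorname{avg}_{|S|=k}\mathbf 1_{\mathcal G}(S)\Psi_S.$$

*Proof.* The vector $\gamma^S=a^S-a|_S=b^S-b|_S$ is the fit of $r$ on $S$. We first show that
$$\operatorname{avg}_S|\gamma^S|^2\le4\hat w^2,\qquad\operatorname{avg}_S\Big(\sum_{i\in S}\gamma_i^S\Big)^2\le\hat w^2.\tag{8}$$

For $k=2m$, (3) gives $|\gamma^S|^2\le4\operatorname{avg}_{I\subset S}r(I)^2$, which proves the first bound in that case. For general $k$, the averaging property shows that $\gamma_i^S$ is a centered U-statistic of degree $2m-1$ in $S\setminus\{i\}$, sampled without replacement. By (F3),
$$\operatorname{avg}_{S\ni i,\,|S|=k}(\gamma_i^S)^2\le\frac{2m}k\operatorname{avg}_{S\ni i,\,|S|=2m}(\gamma_i^S)^2 .$$
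Multiplying by $k/n$ and summing over $i$ proves the first bound. The second follows from (F3), because $\sum_{i\in S}\gamma_i^S=(k/m)\operatorname{avg}_{I\subset S}r(I)$.

Part (a) is the same argument for i.i.d. sampling. The vector $b^S$ is the fit of $\bar h=h-\sum_i g(x_i)$. This kernel is orthogonal to additive functions and has $\mathbb E\bar h^2\le\mathbb Eh^2$. Also $\mathbb E[b_i^S\mid X_i]=0$, so (F3) applies conditionally on $X_i$.

For (b), largeness gives
$$b_i^2\le4\operatorname{avg}_{S\ni i}\{\mathbf 1_{\mathcal G}(S)(b_i^S)^2+(\gamma_i^S)^2\}.$$
Summing over $i$ yields $|b|^2/t\le4Z+16\hat w^2$. For every $S$,
$$\frac1t\sum_ib_i=\sum_{i\in S}b_i^S-\sum_{i\in S}\gamma_i^S+\Big(\frac1t\sum_ib_i-\sum_{i\in S}b_i\Big).$$
The last term has mean square at most $|b|^2/t$ over uniform $S$. Square the identity and average it over $\mathcal G$, which contains at least half of all $k$-sets. Then (8) completes the proof. ∎

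## 4. Proof of Theorem 1

### 4.1 Comparison with the self-normalized sum

Let $y\ge0$ and $z=\max(1,y)$. Define
$$\Delta_0=\frac{|\sum_ib_i|+z|b|}{\sqrt n},\qquad\Delta_1=\frac{z\Lambda\hat w^2}n,$$
$$\mathcal D_y=\{V<1/2\}\cup\{|W-yV|\le\Delta_0+\Delta_1\}.$$
If $V\ge1/2$, the triangle inequality gives
$$\Big|\sqrt{(|a|^2+\Lambda\hat w^2)/n}-V\Big|\le|b|/\sqrt n+\Lambda\hat w^2/n.$$
The same bound holds for $\big||a|/\sqrt n-V\big|$. Consequently,
$$\{R_n>y\},\quad\Big\{\sum_ia_i>y|a|\Big\},\quad\{W>yV\}\quad\text{coincide outside }\mathcal D_y.\tag{9}$$

Call $(F,F')$ a *deletion pair* if $F$ is a symmetric event of $X_1,\dots,X_n$, $F'$ is a symmetric event of $X_1,\dots,X_{n-1}$, and $F\subset F'$. By symmetry, $F$ then implies $F'$ for every subsample of size $n-1$.

**Proposition 6.** Suppose that $z^3\varepsilon\le c$ and $0\le\Lambda\le2\varepsilon^{-3/4}$. Let $(F,F')$ be a deletion pair, and let $\Pi>0$ satisfy
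$$P(F')\le\Pi,\qquad\mathbb E[h(X_1,\dots,X_m)^2\mathbf 1_{F'}]\le\omega^2\Pi .$$
Then
$$P(F\cap\mathcal D_y)\le Cz^3\varepsilon\{\bar\Phi(y)+\Pi\}.$$

*Proof.* If $t\ge z^2$ and $\mathcal G$ is large, Lemma 5 gives
$$\Delta_0^2\le Ct^2(\hat w^2+Z)/n.\tag{10}$$
We use this with two different families.

*Step 1: large remainders.* Take
$$k=\Big\lfloor \frac n{C_0(z^2+\log(1/\varepsilon))}\Big\rfloor$$
with $C_0$ a large constant. Since $m/n\le\varepsilon^2$, we have $2m\le k\le n/4$ when $c$ is small.

Let $\phi(X_1,\dots,X_{k-1})=P(F'\mid X_1,\dots,X_{k-1})$. Call a $(k-1)$-set $J$ *bad* if $\phi(X_J)>4\Pi$. By Markov's inequality, each $J$ is bad with probability at most $1/4$. By (F2) and the choice of $C_0$, outside an event $\mathcal N$ of probability at most $\varepsilon\bar\Phi(y)$, at most $3/8$ of all $(k-1)$-sets are bad.

Let $\mathcal G$ consist of the $k$-sets that contain a $(k-1)$-set which is not bad. At least $3/4$ of all $(k-1)$-sets avoid a given index $i$. Outside $\mathcal N$, at most half of these are bad, so $\mathcal G$ is large.

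Whether $S\in\mathcal G$ depends only on $X_S$. When $S\in\mathcal G$, the deletion property gives $P(F\mid X_S)\le4\Pi$. Lemma 5(a) therefore yields $\mathbb E[Z\mathbf 1_F]\le20\omega^2\Pi$. By (5) and symmetry, also $\mathbb E[\hat w^2\mathbf 1_F]\le\omega^2\Pi$.

Markov's inequality and (10) now give
$$P\Big(F,\ \Delta_0+\Delta_1>\frac1{4z}\Big)\le\varepsilon\bar\Phi(y)+Cz^2(t^2+\Lambda)\varepsilon^2\Pi\le\varepsilon\bar\Phi(y)+Cz^3\varepsilon\Pi.$$
The last inequality uses $t\le C(z^2+\log(1/\varepsilon))$, $z^3\varepsilon\le1$ and $\Lambda\varepsilon\le2$.

By (F2), $P(V<1/2)\le e^{-c/\varepsilon^2}\le C\varepsilon\bar\Phi(y)$. If $V\ge1/2$ and $|W-yV|\le1/(4z)$, then $W/V\ge y-1/(2z)$. In view of (F1), it remains to show that $P(\mathcal H)\le Cz^3\varepsilon\bar\Phi(y)$, where
$$\mathcal H=\Big\{|W-yV|\le\Delta_0+\Delta_1\le\frac1{4z},\ \ |V^2-1|\le\frac1{2z}\Big\}.$$

*Step 2: a conditional window bound.* Put
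$$\zeta_i=\xi_i-y\xi_i^2/2,\qquad L=\sum_i\zeta_i-y/2=W-yV-y(V-1)^2/2.$$
On $\mathcal H$ we have $V\le2$, $|W|\le3z$, and
$$|L|\le\Delta_0+\Delta_1+z(V^2-1)^2\le1/z.\tag{11}$$

For $\varepsilon\le\eta\le1/z$, let $\mathcal A_\eta=\{|L|\le\eta\}$ and $\pi_\eta=\eta e^{-y^2/2}$. We claim that, for $|S|\le2n/3$,
$$P(\mathcal A_\eta\mid X_S)\le C\pi_\eta\exp\Big(y\sum_{i\in S}\zeta_i\Big).\tag{12}$$

Let $\mathbb Q$ be the product law with marginal densities $e^{y\zeta_i}/\mu$, where $\mu=\mathbb Ee^{y\zeta_1}$. Since $|e^{u-u^2/2}-1-u|\le C|u|^3$, we have $\mu=1+O(z^3\varepsilon/n)$. Any fixed polynomial times $e^{u-u^2/2}$ is bounded and Lipschitz. Hence
$$\mathbb E_{\mathbb Q}\zeta_1=O(z/n),\qquad \mathbb E_{\mathbb Q}(|\zeta_1|^3+|\xi_1|^3)\le C\varepsilon/n,$$
$$n\,\mathbb E_{\mathbb Q}\zeta_1^2=1+O(z\varepsilon),\qquad n\,\mathbb E_{\mathbb Q}\xi_1^2=1+O(z\varepsilon).$$

By Berry–Esseen, $\sum_{i\notin S}\zeta_i$ lies in any given interval of length $2\eta$ with $\mathbb Q$-probability at most $C\eta$. On $\mathcal A_\eta$, the density of the original law of $X_{S^c}$ with respect to $\mathbb Q$ is
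$$\mu^{n-|S|}\exp\Big(-y\sum_{i\notin S}\zeta_i\Big)\le Ce^{-y^2/2}\exp\Big(y\sum_{i\in S}\zeta_i\Big).$$
This proves (12).

*Step 3: moments on a window.* The variable $\exp(y\sum_{i\le m}\zeta_i)$ is at most $e^{m/2}$. Its third moment is at most $(1+Cy^2/n)^m\le C$. By (5), (12) and Hölder's inequality,
$$\mathbb E[\hat w^2\mathbf 1_{\mathcal A_\eta}]\le C\pi_\eta\omega^2.\tag{13}$$

Now take $k=\lfloor n/(2z^2)\rfloor\ge2m$ and
$$\mathcal G=\Big\{S:|S|=k,\ y\sum_{i\in S}\zeta_i\le5\Big\}.$$
This family is large on $\mathcal H$. To see this, fix $i$ and choose $S\ni i$ uniformly. We have
$$y\sum_{j\in S}\zeta_j\le\frac12+y\sum_{j\in S\setminus\{i\}}\xi_j.$$
The last term has mean at most $5/2$ and variance at most $2$, so Chebyshev's inequality proves largeness.

Thus (10) holds on $\mathcal H$ with $t\le4z^2$. For the corresponding $Z$, (12) and Lemma 5(a) give
$$\mathbb E[Z\mathbf 1_{\mathcal A_\eta}]\le C\pi_\eta\omega^2.\tag{14}$$

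Finally, split $V^2-1=\sum(\xi_i^2-1/n)$ into two halves. For each half, apply (12) and then von Bahr–Esseen under $\mathbb Q$. This gives
$$\mathbb E[|V^2-1|^{3/2}\mathbf 1_{\mathcal A_\eta}]\le C\pi_\eta\{\varepsilon+(z\varepsilon)^{3/2}\}\le C\pi_\eta\varepsilon.\tag{15}$$

*Step 4: summation.* Let $\eta$ range over the numbers $2^{-j}/z$, $j\ge0$, that are at least $z^2\varepsilon$. By (12) with $S=\varnothing$, the smallest window has probability at most $Cz^2\varepsilon e^{-y^2/2}$.

On $\mathcal H\cap\{\eta/2<|L|\le\eta\}$, one of the three terms in (11) exceeds $\eta/6$. By (10) and (13)–(15), this event has probability at most
$$C\eta e^{-y^2/2}\Big\{\frac{z^4\varepsilon^2}{\eta^2}+\frac{z\Lambda\varepsilon^2}\eta+\Big(\frac z\eta\Big)^{3/4}\varepsilon\Big\}.$$
Summing over $\eta$ gives
$$P(\mathcal H)\le Ce^{-y^2/2}\{z^2\varepsilon+z\Lambda\varepsilon^2\log(1/\varepsilon)+z^{1/2}\varepsilon\}\le Cz^3\varepsilon\bar\Phi(y).\qquad∎$$

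### 4.2 Conditioning on $m$ observations

For an event $F$ write $\|F\|=\|P(F\mid X_1,\dots,X_m)\|_3$, so that $P(F)\le\|F\|\le1$. The next lemma is what makes the constants independent of $m$.

**Lemma 7.** For a deletion pair $(F,F')$,
$$\|F\|^3\le P(F)^3+\frac{12m}n\,\|F'\|^3\log\frac e{\|F'\|}.$$

*Proof.* Let $f_j=P(F\mid X_1,\dots,X_j)$. Fix $1\le j\le m$. Write $\mathbb E_*$ for conditional expectation given $X_1,\dots,X_{j-1}$, and put $M=\mathbb E_*\mathbf 1_{F'}$. Deleting $X_j$ shows that $f_j\le M$, and hence also $f_{j-1}\le M$.

Given $X_1,\dots,X_{j-1}$ and $F$, the law of $(X_j,\dots,X_n)$ is exchangeable. Its relative entropy with respect to the product law is $\log(1/f_{j-1})$. Relative entropy with respect to a product is at least the sum of the marginal relative entropies. Therefore
$$\mathbb E_*[f_j\log f_j]-f_{j-1}\log f_{j-1}\le\frac{f_{j-1}\log(1/f_{j-1})}{n-j+1}\le\frac2nM\log\frac eM.$$

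The function $s^3-6M^2s\log s$ is concave on $[0,M]$. Jensen's inequality thus gives
$$\mathbb E_*f_j^3-f_{j-1}^3\le\frac{12}nM^3\log\frac eM.$$
The function $v\log(e/v^{1/3})$ is concave and increasing on $[0,1]$, and $\mathbb EM^3\le\|F'\|^3$. Take expectations and sum over $j$. ∎

### 4.3 Induction on the level

Let $x,\Lambda$ be as in Theorem 1 and let $y$ be given by (6). Then $z=\max(1,y)\le1+x$. Put
$$u_j=y^2-1-4j,\qquad F^j=F_{n-j}(u_j),\qquad G_j=\frac{e^{-(u_j)_+/2}}{\sqrt{1+(u_j)_+}}.$$
Then $G_{j+1}\le17G_j$ and $G_0\asymp\bar\Phi(y)$.

Only indices $j\le z^2+m+1\le n/2$ will occur. For these sample sizes, $\varepsilon$ changes by a factor of at most $\sqrt2$. By (7), each $(F^j,F^{j+1})$ is a deletion pair.

We claim that, for an absolute constant $M_0\ge1$,
$$\|F^j\|\le M_0G_j\quad\text{for all }j.\tag{16}$$
This is trivial when $u_j<0$, since then $G_j=1$. We proceed by downward induction. Suppose that $u_j\ge0$ and that (16) holds for all larger indices.

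Deleting $m$ observations gives
$$P(F^{j+1}\mid X_1,\dots,X_m)\le P(F^{j+1+m})\le17^mM_0G_{j+1}.$$
Using either this bound or Hölder's inequality, we obtain
$$\mathbb E[h^2\mathbf 1_{F^{j+1}}]\le\min\{17^m\|h\|_2^2,\ \|h\|_3^2\}\,M_0G_{j+1}\le\omega^2M_0G_{j+1}.$$

Apply Proposition 6 with sample size $n-j$, level $\sqrt{u_j}$ and $\Pi=M_0G_{j+1}$. Together with (9) and (F1), it gives
$$P(F^j)\le C_1G_j+C_1z^3\varepsilon M_0G_j,$$
where $C_1\ge1$ does not depend on $M_0$. Choose $M_0=4C_1$ and $c\le1/(4C_1)$. Then $P(F^j)\le M_0G_j/2$.

Next, $\|F^{j+1}\|\le\min(1,17M_0G_j)$ and $\log(e/G_j)\le Cz^2$. Lemma 7 therefore yields
$$\|F^j\|^3\le(M_0G_j)^3\Big(\frac18+\frac{Cmz^2}n\Big)\le(M_0G_j)^3,$$
because $mz^2/n\le z^2\varepsilon^2\le c^2$. This proves (16).

Apply Proposition 6 once more, to $(F^0,F^1)$ at level $y$ with $\Pi=M_0G_1$. We get
$$P(F^0\cap\mathcal D_y)\le Cz^3\varepsilon\bar\Phi(y).\tag{17}$$
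Both $\{R_n>y\}$ and $\{W>yV\}$ lie in $F^0$. By (9), their probabilities differ by at most the right side of (17). Also
$$\bar\Phi(y)/\bar\Phi(x)=1+O((1+x)^4/n)=1+O((1+x)^3\varepsilon).$$
Theorem 1 now follows from (6) and (F1). ∎

### 4.4 Consequences for $T_n$

Take $\Lambda=(1+x)^2$. If $T_n>x$ and $(1+x)^4\hat w^2\le(n-1)\hat\sigma^2$, then $\Lambda\hat w^2\le|a|^2/z^2$. It follows that
$$(R_n)_+^2>\frac{y^2}{1+z^{-2}}\ge y^2-1,$$
so $F^0$ occurs. Also, $T_n^\Lambda>x$ implies $T_n>x$. By (9), (17) and Theorem 1, whenever $(1+x)^3\varepsilon\le c$,
$$|P(T_n>x)-\bar\Phi(x)|\le C(1+x)^3\varepsilon\bar\Phi(x)+P\big(T_n>x,\ (1+x)^4\hat w^2>(n-1)\hat\sigma^2\big).\tag{18}$$

*Proof of Corollary 3.* We may assume that $\varepsilon$ is small. We have
$$\sqrt{n-1}\,\hat\sigma\ge\sqrt nV-|W|-|b|.$$
Moreover $\mathbb EW^2=1$, $\mathbb E|b|^2\le5\omega^2$ and $\mathbb E\hat w^2\le\omega^2$. By (F2) and Markov's inequality, the last term of (18) is at most $e^{-c/\varepsilon^2}+C(1+x)^4\varepsilon^2$.

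This proves the claim for $0\le x\le\sqrt{2\log(1/\varepsilon)}$. Larger $x$ follow by monotonicity, and negative $x$ by replacing $h$ with $-h$. ∎

## 5. The upper bound in Theorem 2

Constants now depend on $m,p,K$. Since $B_n(x)\ge n^{1/2-p}$, we may assume that $n$ is large. Put
$$s(u)=\|h(u,X_2,\dots,X_m)\|_3,$$
so that $\mathbb Es(X_1)^p\le K^p$.

### 5.1 Two preliminary bounds

Let $Y=q_n-U_{n-1}=a_n-\bar a_{-n}$. By (5), $|Y|\le\sqrt n\,\hat\sigma$. Also $\bar a=\bar a_{-n}+Y/n$. Hence
$$T_n>x\quad\Longrightarrow\quad\sqrt n\,U_{n-1}/m>(x-1)\hat\sigma.\tag{19}$$
For $x\ge2$, it follows that
$$T_n>x\quad\Longrightarrow\quad|q_n|\le(1+n/x)|U_{n-1}|.\tag{20}$$

Next, with $c_2=1/(4mp)$ and any $v\ge n^{-1/2}$,
$$P\big(\hat w^2>nv,\ \max_is(X_i)^2\le c_2n^2v\big)\le Cn^{1/2-p}(1+v^{-p/2}).\tag{21}$$
To prove this, let $H(u)=\mathbb Eh(u,X_2,\dots,X_m)^2\le s(u)^2$ and
$$f=h^2-\sum_iH(x_i)+(m-1)\mathbb Eh^2.$$
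Then $\mathbb E[f\mid X_1]=0$ and $\hat w^2\le U_n(f)+\frac mn\sum_iH(X_i)$. By (F4) with $q=p/2$, and since $p\ge3$,
$$P(U_n(f)>nv/2)\le Cv^{-p/2}(n^{-p}+n^{2-3p/2})\le Cv^{-p/2}n^{1/2-p}.$$
By (F5) with $\lambda=n^2v/(2m)$ and $r=2p$, the linear term contributes $O(n^{-p})$. This proves (21).

### 5.2 Collapse of the jackknife variance

**Lemma 8.** With $c_0=1/(8K^3)$, we have $P(T_n>x,\ \hat\sigma<c_0)\le CB_n(x)$ for all $x\ge0$.

*Proof.* We first show that a small $\hat\sigma$ essentially requires one exceptional observation.

Let $\varphi=\mathbf 1\{g>0\}$, and let $\Gamma$ be the sample covariance of the pairs $(\varphi(X_i),a_i)$. Then $\Gamma\le\hat\sigma$. Write $\Gamma=\Gamma_g+\Gamma_b$ according to $a_i=g(X_i)+b_i$.

The term $\Gamma_g$ is a U-statistic with the nonnegative kernel
$$\tfrac12(\varphi(u)-\varphi(u'))(g(u)-g(u')).$$
Its mean is $\mathbb E|g|/2\ge1/(2\rho)\ge4c_0$. By (F2), $P(\Gamma_g<2c_0)\le e^{-cn}$.

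By (4) applied to $\bar h$, the term $\Gamma_b$ is the U-statistic obtained by symmetrizing
$$\varphi(x_0)\{\bar h(x_0,x_2,\dots,x_m)-\bar h(x_1,x_2,\dots,x_m)\}.$$
It is centered, and its first Hoeffding projection is $\frac{m-1}n\sum_j\psi(X_j)$, where
$$\psi(u)=\mathbb E[\varphi(X_1)\bar h(X_1,u,X_3,\dots,X_m)].$$
Apply (F5) with $r=p$ to the projection, and (F4) with $q=p$ to the remainder. For a small $c_1>0$, this gives
$$P\big(|\Gamma_b|>c_0,\ \max_j|\psi(X_j)|\le c_1n\big)\le Cn^{-p}.$$
Therefore
$$P(T_n>x,\ \hat\sigma<c_0)\le Cn^{-p}+nP(T_n>x,\ |\psi(X_n)|>c_1n).\tag{22}$$
For $x<2$, Markov's inequality finishes the proof, since $\mathbb E|\psi|^p\le C$.

Let $x\ge2$, and condition on $X_n=u$ with $|\psi(u)|>c_1n$. Put
$$\chi(u')=\mathbb Eh(u,u',X_3,\dots,X_m)-g(u).$$
Since $\psi(u)=\mathbb E[\varphi\cdot(\chi-g)]$, we have
$$c_1n/2\le\|\chi\|_2\le\|\chi\|_3\le2s(u).$$

The Hoeffding decomposition gives $q_n=\sqrt n\,L'+Q$, where
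$$L'=\frac1{\sqrt n}\Big(g(u)+\frac{m-1}{n-1}\sum_{j<n}\chi(X_j)\Big).$$
Here $Q$ is a U-statistic in $X_1,\dots,X_{n-1}$ whose kernel is orthogonal to additive functions and has $L^2$ norm at most $s(u)$. By (20), $T_n>x$ implies
$$|L'|\le D:=\{|Q|+(1+n/x)|U_{n-1}|\}/\sqrt n.$$

Put $\eta_0=1/x+(s(u)/n)^3/\sqrt n$ and $k=\lfloor n/2\rfloor$. By Berry–Esseen,
$$P(|L'|\le\eta\mid X_1,\dots,X_k)\le C\eta\qquad(\eta\ge\eta_0).$$

Let $D_k$ be $D$ with its two U-statistics computed from $X_1,\dots,X_k$ only. By (F3) and $s(u)\ge c_1n/4$,
$$\mathbb ED_k^2\le C\{s(u)^2/n^3+n^{-2}+x^{-2}\}\le C\eta_0^2.$$
A U-statistic is the average of its versions on $k$-subsets, and $L'$ is symmetric. Jensen's inequality therefore gives
$$\mathbb E[D^2\mathbf 1\{|L'|\le\eta\}]\le\mathbb E[D_k^2\mathbf 1\{|L'|\le\eta\}]\le C\eta\,\eta_0^2.$$
Summing over the shells $2^{j-1}\eta_0<|L'|\le2^j\eta_0$, we obtain
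$$P(|L'|\le D)\le C\eta_0+C\sum_{j\ge1}2^{-j}\eta_0\le C\eta_0.$$

Finally, integrate over $u$. On the relevant set $s(u)\ge c_1n/4$, so
$$\eta_0\le C(x^{-1}+n^{-1/2})(s(u)/n)^p.$$
The last term of (22) is thus at most $CB_n(x)$. ∎

### 5.3 Completion of the upper bound

*Case $x\le\log^2n$.* The first term of (18) is $O(A_n(x))$. By Lemma 8, it remains to bound
$$P(T_n>x,\ \hat\sigma\ge c_0,\ \hat w^2>nv),\qquad v=\frac{c_0^2}{2(1+x)^4}.$$
By (21), (19), symmetry and independence, this is at most
$$Cn^{1/2-p}(1+x)^{2p}+nP\big(s(X_n)^2>c_2n^2v\big)\,P\big(\sqrt nU_{n-1}/m>c_0(x-1)\big),$$
where the last factor is replaced by 1 if $x<1$. By Markov's inequality and the Berry–Esseen theorem for U-statistics, the total is at most
$$Cn^{1-p}(1+x)^{2p}(e^{-cx^2}+n^{-1/2})\le\frac{Cn^{1-p}}{1+x}.$$

*Case $x>\log^2n$.* Here $\bar\Phi(x)\le n^{-p}$. Let $x_0=\sqrt{2p\log n}$ and $\Lambda=(1+x_0)^2$. Theorem 1 gives $P(T_n^\Lambda>x_0)\le Cn^{-p}$.

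If $T_n>x$, $T_n^\Lambda\le x_0$ and $\hat\sigma\ge c_0$, then
$$x^2\hat\sigma^2<x_0^2\{\hat\sigma^2+\Lambda\hat w^2/(n-1)\}.$$
Hence $\hat w^2>cnx^2/\log^2n\ge cnx$. By (21) with $v=cx$ and a union bound, this has probability at most $Cn^{1/2-p}+Cn^{1-p}x^{-p/2}\le CB_n(x)$. Lemma 8 covers $\hat\sigma<c_0$. ∎

## 6. Lower bounds and counterexamples

It suffices to treat $m=2$. Indeed, by (4) and (5),
$$T_n=U_n\Big/\Big\{\frac{n-1}n\sum_i(U^{(-i)}-U_n)^2\Big\}^{1/2}.$$
So replacing a degree-two kernel by its average over all pairs among $m$ arguments leaves $T_n$ unchanged. It multiplies $\|h\|_p/\|g\|_2$ by at most $m/2$.

### 6.1 The term $B_n$

Let $X$ take each of two values $*_+,*_-$ with probability $n^{-p}/2$, and otherwise be a uniform sign. Let $\beta\in[\sqrt n,\sqrt n+2]$ be an integer with the parity of $n-1$. For signs $u,u'$ define
$$h(u,u')=u+u',\qquad h(*_\pm,u)=\pm\beta-(n-3)u,$$
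and let $h=0$ on pairs of stars. Then $\mathbb Eh=0$, $\mathbb Eg^2\to1$ and $\mathbb E|h|^p\le3\cdot2^p$. After rescaling, the kernel belongs to the class in Theorem 2.

With probability asymptotic to $n^{1-p}/2$, the sample consists of one $*_+$ and $n-1$ signs. Let $\Sigma$ be the sum of the signs. Then
$$(n-1)q_i=\begin{cases}\Sigma+\beta&\text{if }X_i\text{ is a sign},\\(n-1)\beta-(n-3)\Sigma&\text{if }X_i=*_+.\end{cases}$$
Thus the single star cancels the variation among all the other $q_i$. Direct calculation gives
$$\hat\sigma^2=\frac{(\beta-\Sigma)^2}n,\qquad T_n=\frac{\beta+\Sigma/(n-1)}{|\beta-\Sigma|}.$$

So $T_n>x$ whenever $|\Sigma-\beta|\le\sqrt n/(2+2x)$. By the local limit theorem for the binomial law, this has conditional probability at least $c\{(1+x)^{-1}+n^{-1/2}\}$.

If the sample has no star, $T_n$ is Student's statistic for signs. By (6) and (F1), this case contributes at least $\bar\Phi(x)-CA_n(x)$ to $P(T_n>x)$. Outside the range of (F1) that lower bound is negative, so it holds for all $x\ge0$. Hence
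$$e_n(x)\ge cB_n(x)-CA_n(x).\tag{23}$$

For $p=3$, this example has $P(T_n=+\infty)\ge cn^{-5/2}$, which contradicts (2). The convention for $\hat\sigma=0$ is not the cause. If $\beta$ is replaced by $\beta+1/n$, then $P(n<T_n<\infty)\ge cn^{-5/2}$, whereas (2) would give $O(n^{-7/2})$.

### 6.2 The term $A_n$

Take the additive kernel, so that $T_n$ is Student's statistic. Let $X$ be centered and take the two values satisfying $X^2=1+X$. Then $\mathbb EX^2=\mathbb EX^3=1$ and $V^2=1+W/\sqrt n$.

For $1\le x\le\log n$, (6) shows that $T_n>x$ exactly when $W>x'$, where
$$x'=x+\frac{x^2}{2\sqrt n}+O(x^3/n).$$
Cramér's theorem for sums [P, Chapter VIII] gives
$$P(W>x')=\bar\Phi(x')\,e^{x'^3/(6\sqrt n)}\{1+O(x/\sqrt n)\}=\bar\Phi(x)\Big\{1-\frac{x^3}{3\sqrt n}+O\Big(\frac x{\sqrt n}\Big)\Big\}.$$
Hence $e_n(x)\ge cA_n(x)$ for $x_*\le x\le\log n$, where $x_*$ is a constant.

For $0\le x\le x_*$, take centered exponential data. The Edgeworth expansion for Student's statistic [Ha] states that, uniformly in $x$,
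$$P(T_n\le x)=\Phi(x)+\frac{\mathbb EX^3}{6\sqrt n}(2x^2+1)\Phi'(x)+o(n^{-1/2}).$$
This gives the same lower bound.

For $x\le\log n$, combining $e_n\ge cA_n$ with (23) gives $e_n\ge c(A_n+B_n)$. For $x>\log n$, we have $A_n=o(B_n)$ uniformly, so (23) suffices. Theorem 2 is proved. ∎

### 6.3 A fixed kernel with all moments finite

Let $X$ be a lognormal variable with an independent random sign, scaled to have variance one. Let
$$h(u,u')=(u+u')(2-uu').$$
Then $\mathbb Eh=0$ and $g(u)=u$. With $v_i=2-X_i^2$ we have $h(X_i,X_j)=X_iv_j+X_jv_i$.

Consider the event on which $X_n\in[\sqrt n,\sqrt n+1]$ and
$$\Big|\sum_{j<n}X_j-\sqrt n\Big|\le n^{1/4},\qquad\Big|\sum_{j<n}v_j-n\Big|\le n^{3/4},\qquad\sum_{j<n}X_j^6\le n^{3/2}.$$
By Berry–Esseen, the first of these three conditions has probability at least $cn^{-1/4}$. Each of the other two fails with probability $O(n^{-1/2})$. So the whole event has probability at least $e^{-C\log^2n}$.

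On this event, $S_X=\sum_{j\le n}X_j=O(\sqrt n)$ and $S_v=\sum_{j\le n}v_j=O(n^{3/4})$. The identity
$$(n-1)q_i=X_iS_v+v_iS_X-2X_iv_i$$
gives $\sum_{i<n}q_i^2=O(\sqrt n)$. Also
$$(n-1)q_n=X_n\sum_{j<n}v_j+v_n\sum_{j<n}X_j=O(n^{5/4}).$$
Thus $\hat\sigma=O(n^{-1/4})$. On the other hand,
$$\binom n2U_n=S_XS_v-\sum_{j\le n}X_jv_j=n^{3/2}+O(n^{5/4}).$$

It follows that $P(T_n>cn^{1/4})\ge e^{-C\log^2n}$. Therefore $P(T_n>x)/\bar\Phi(x)\to\infty$ at $x=C'\log n$, for $C'$ large. For the same kernel and law, Theorem 1 with $\Lambda=(n/2)^{1/3}$ gives $P(T_n^\Lambda>x)/\bar\Phi(x)\to1$ throughout $x=o(n^{1/6})$.
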